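\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}

\title{Predicting the ultimate supremum of a stable L\'evy process\\
with no negative jumps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a stable L\'evy process of index $\alpha\in(1,2)$ with no negative
jumps, let $S$ be its running supremum, and let $p\in(1,\alpha)$. Bernyk, Dalang
and Peskir minimised $\EE(S_T-X_\tau)^p$ over stopping times $\tau\le T$, for
$(\alpha,p)$ on one side of a critical curve, by solving a fractional
free-boundary problem. We give a short proof of their theorem that uses no
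infinitesimal generator, no It\^o formula and no general theory of optimal
stopping. The error of any stopping time is a weighted average of one function of
one variable, and it is enough to minimise this function. The critical curve comes
from comparing two tail constants. An appendix, not needed for this proof, shows
that the equation for the boundary has only one root, and that waiting until $T$
is optimal for all the remaining $(\alpha,p)$. The latter answers a question left
open in their paper.
\end{abstract}

\section{Introduction}

An observer who watches a process $X$ on $[0,T]$ wishes to stop it near its
highest value $S_T=\sup_{0\le t\le T}X_t$, which becomes known only at time $T$.
With the error measured by a power $p$, this is the optimal prediction problem
\begin{equation}\label{problem}
V=\inf_{0\le\tau\le T}\EE(S_T-X_\tau)^p ,
\end{equation}
where $\tau$ ranges over the stopping times of $X$. For Brownian motion it was
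solved in \cite{GPS} and \cite{Pe}. For other prediction problems with jumps see
\cite{Al} and \cite{BKO}.

Bernyk, Dalang and Peskir \cite{BDP} treated a stable L\'evy process of index
$\alpha\in(1,2)$ with no negative jumps, for $p\in(1,\alpha)$. They found a number
$\alpha_*\approx1.57$ and an increasing function $p_*$ such that, if
$\alpha>\alpha_*$ and $p<p_*(\alpha)$, then
\begin{equation}\label{taustar}
\tau_*=\inf\{t\in[0,T]:S_t-X_t\ge z_*(T-t)^{1/\alpha}\}
\end{equation}
is optimal for an explicitly characterised $z_*\in(0,\infty)$. On the other side
of the critical curve one should not stop when $S_t-X_t$ is large. Their proof
obtains an optimal stopping time from general theory, computes the generator of
the reflected process $S-X$, and proves smooth fit. It then solves a fractional
integro-differential equation, with uniqueness coming from a Volterra equation.
Finally it analyses the generator applied to the gain function, using the
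asymptotics of the density of $S_1$ from \cite{BDP0} and \cite{Do}. We know of no
other proof.

The purpose of this paper is to prove the same theorem (Theorem~\ref{main} below)
without these steps. Take $T=1$, and let $R$ be the ratio of the expected error of
stopping now to that of waiting until the end. By scaling, $R$ depends only on
$Z_t=(S_t-X_t)/(1-t)^{1/\alpha}$, and one conditioning gives
\[
\EE(S_1-X_\tau)^p=\EE\bigl[R(Z_\tau)\,(S_1-X_1)^p\bigr].
\]
Since $Z$ has no upward jumps, it hits every positive level. So it is optimal to
stop when $Z$ reaches a minimum point of $R$, and smooth fit is the equation
$R'=0$ at that point. Such a point exists if $R$ approaches its limit $1$ at
infinity from below, and this is decided by the tails of $X_1$ and $S_1$.

Writing a payoff as a function times a positive martingale, and optimising the
function, is the method of Beibel and Lerche \cite{BL}. It was extended to
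processes with one-sided jumps by Ciss\'e, Patie and Tanr\'e \cite{CPT}. The two
functions whose ratio is $R$, and the formulae of Proposition~\ref{series}, appear
in \cite{BDP}, where the second function is identified after the fractional
equation has been solved. Our contribution is to start from that function, whose
martingale property is automatic, and to obtain its series and its asymptotics
directly. We use no result of \cite{BDP} or \cite{BDP0}. The outside results we
need are textbook facts, stated in (\ref{expo}), (\ref{tails}) and (\ref{ML}).

The proof occupies Sections 2--4. The Appendix concerns two further points. The
main theorem of \cite{BDP} characterises $z_*$ as the smallest root of an
equation, while the abstract of that paper calls it a unique root. We prove that
there is indeed no other root. We also answer the question that closes Section 5
of \cite{BDP}: the stopping set is empty for all the remaining parameters.

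\section{The optimal prediction problem}

1. Let $X$ be a L\'evy process with
\[
\EE e^{i\lambda X_t}
=\exp\Bigl(t\int_0^\infty(e^{i\lambda x}-1-i\lambda x)\,\nu(dx)\Bigr),
\qquad \nu(dx)=\frac{c\,dx}{x^{1+\alpha}},
\]
where $\alpha\in(1,2)$ and $c>0$. Let $(\cF_t)$ be its natural filtration with the
usual augmentation, and set
\[
S_t=\sup_{0\le s\le t}X_s,\qquad Y_t=S_t-X_t,\qquad \kappa=c\,\Gamma(-\alpha)>0 .
\]
Then $\EE X_t=0$ and $\EE e^{-\lambda X_t}=e^{\kappa\lambda^\alpha t}$ for
$\lambda\ge0$. For each $s>0$ the processes $(X_{st})_{t\ge0}$ and
$(s^{1/\alpha}X_t)_{t\ge0}$ have the same law. By this scaling property it is
enough to treat $T=1$.

2. We use two classical facts. First, if $\lambda>0$ and $e_q$ is an independent
exponential time of rate $q=\kappa\lambda^\alpha$, then
\begin{equation}\label{expo}
\PP(Y_{e_q}\in dz)=\lambda e^{-\lambda z}\,dz\qquad(z\ge0).
\end{equation}
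Indeed, $Y_t$ has the law of $-\inf_{s\le t}X_s$ by time reversal, and one stops
the martingale $e^{-\lambda X_t-qt}$ when $X$ first reaches $-z$ (see \cite{Be},
Section VII.1). Second,
\begin{equation}\label{tails}
\PP(X_1>x)\sim\PP(S_1>x)\sim\frac c\alpha\,x^{-\alpha}\qquad\text{as }x\to\infty
\end{equation}
(see \cite{Be}, Proposition VIII.4, or formula (2) in \cite{Do}). Since $Y_{e_q}$
has the law of $e_q^{1/\alpha}Y_1$, it follows from (\ref{expo}) that $Y_1>0$
a.s.\ and
\begin{equation}\label{moments}
\EE Y_1^r=\kappa^{r/\alpha}\,\frac{\Gamma(1+r)}{\Gamma(1+r/\alpha)}\qquad(r>0).
\end{equation}

3. Fix $p\in(1,\alpha)$. We allow the running supremum to start from a level
$z\ge0$ and consider
\begin{equation}\label{Vz}
V(z)=\inf_{0\le\tau\le1}\EE(z\vee S_1-X_\tau)^p .
\end{equation}
The choices $\tau=0$ and $\tau=1$ give the errors
\[
G(z)=\EE(z\vee S_1)^p,\qquad V_1(z)=\EE(z\vee S_1-X_1)^p .
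\]
Both functions are positive. They are finite by (\ref{tails}) and (\ref{moments}),
and continuous by dominated convergence. Put
\[
R(z)=\frac{G(z)}{V_1(z)},\qquad
Z^z_t=\frac{z\vee S_t-X_t}{(1-t)^{1/\alpha}}\quad(0\le t<1),
\]
with the conventions $Z^z_1=\infty$ and $R(\infty)=1$.

\begin{Proposition}\label{ratio}
For every $z\ge0$ and every stopping time $\tau\le1$,
\begin{equation}\label{key}
\EE(z\vee S_1-X_\tau)^p=\EE\bigl[R(Z^z_\tau)\,(z\vee S_1-X_1)^p\bigr].
\end{equation}
\end{Proposition}

\begin{proof}
The process $X'_t=X_{\tau+t}-X_\tau$ is a copy of $X$ independent of $\cF_\tau$.
If $S'$ is its running supremum and $y=z\vee S_\tau-X_\tau$, then
\begin{equation}\label{split}
z\vee S_1-X_\tau=y\vee S'_{1-\tau},\qquad
z\vee S_1-X_1=y\vee S'_{1-\tau}-X'_{1-\tau}.
\end{equation}
By scaling, on $\{\tau<1\}$ we therefore have
\begin{equation}\label{cond}
\begin{split}
\EE\bigl[(z\vee S_1-X_\tau)^p\mid\cF_\tau\bigr]&=(1-\tau)^{p/\alpha}G(Z^z_\tau),\\
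\EE\bigl[(z\vee S_1-X_1)^p\mid\cF_\tau\bigr]&=(1-\tau)^{p/\alpha}V_1(Z^z_\tau).
\end{split}
\end{equation}
The first line is $R(Z^z_\tau)$ times the second. On $\{\tau=1\}$ the two random
variables in (\ref{key}) coincide. Taking expectations completes the proof.
\end{proof}

By the first line of (\ref{cond}), the substitution $t=1-e^{-\alpha s}$ turns
(\ref{Vz}) into the discounted problem (3.2) of \cite{BDP}, and $Z^z$ into the
Markov process used there. We shall not need this time change.

\section{The ratio of the expected errors}

1. We first compute $V_1$. Write $(b)_n=b(b+1)\cdots(b+n-1)$, with $(b)_0=1$. For
$\alpha\in(1,2)$ the Mittag-Leffler function
$\cE(y)=\sum_{n\ge0}y^n/\Gamma(\alpha n+1)$ satisfies
\begin{equation}\label{ML}
\sup_{y\ge0}|\cE(-y)|<\infty,\qquad
\int_0^\infty\lambda e^{-\lambda z}\,\cE(-xz^\alpha)\,dz
=\frac{\lambda^\alpha}{\lambda^\alpha+x}\quad(\lambda,x>0).
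\end{equation}
See \cite{Po}, Theorem 1.6 and Section 1.2. The transform is obtained termwise for
large $\lambda$, and the bound extends it to all $\lambda>0$ by analyticity.

\begin{Proposition}\label{series}
For $p\in[1,\alpha)$ and $z\ge0$,
\begin{equation}\label{V1}
V_1(z)=V_1(0)\sum_{n=0}^\infty\Bigl(-\frac p\alpha\Bigr)_{\!n}
\frac{(-z^\alpha/\kappa)^n}{\Gamma(\alpha n+1)},\qquad
V_1(0)=\alpha\kappa^{p/\alpha}\frac{\Gamma(p)}{\Gamma(p/\alpha)} .
\end{equation}
For $p\in(1,\alpha)$ the functions $G$ and $V_1$ are smooth on $(0,\infty)$, and
$R(z)<R(0)$ for all small $z>0$.
\end{Proposition}

\begin{proof}
The value of $V_1(0)$ is given by (\ref{moments}). Put $a=p/\alpha\in(0,1)$.
Splitting the path at time $u$ as in (\ref{split}), and scaling, we get
$\EE V_1(Y_u)=\EE Y_{u+1}^p=(1+u)^aV_1(0)$. Taking $u=e_q$ and using (\ref{expo}),
\begin{equation}\label{laplace}
\int_0^\infty\lambda e^{-\lambda z}V_1(z)\,dz=V_1(0)\,\EE(1+e_q)^a
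\qquad(q=\kappa\lambda^\alpha).
\end{equation}
To invert this, let $\mu(dx)=a\,\Gamma(1-a)^{-1}x^{-1-a}e^{-x}\,dx$ on
$(0,\infty)$. The gamma integral gives
\[
(1+u)^a=1+\int(1-e^{-ux})\,\mu(dx),\qquad \int x^n\,\mu(dx)=-(-a)_n\quad(n\ge1).
\]
Define
\[
w(z)=1+\int\bigl(1-\cE(-xz^\alpha/\kappa)\bigr)\,\mu(dx).
\]
By (\ref{ML}) we have
$\int_0^\infty\lambda e^{-\lambda z}\cE(-xz^\alpha/\kappa)\,dz=q/(q+x)=\EE e^{-xe_q}$,
and $|1-\cE(-y)|\le Cy$ for $y\ge0$. Fubini's theorem then gives
$\int_0^\infty\lambda e^{-\lambda z}w(z)\,dz=\EE(1+e_q)^a$ for all $\lambda>0$.
Hence $V_1=V_1(0)w$ by (\ref{laplace}) and continuity. Integrating the series of
$\cE$ termwise gives (\ref{V1}). This is allowed because $|(-a)_n|\le n!$ and
$\alpha>1$.

Let $F(z)=\PP(S_1\le z)$. For $p=1$ we have $V_1(z)=\EE(z\vee S_1)$, whose right
derivative is $F$. So (\ref{V1}) shows that $F$ is smooth on $(0,\infty)$ and that
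$F(z)\sim C_1z^{\alpha-1}$ as $z\downarrow0$, with $C_1>0$. Now let $p>1$. Then
\begin{equation}\label{Gprime}
G(z)=G(0)+\int_0^zpx^{p-1}F(x)\,dx .
\end{equation}
Thus $G$ is smooth on $(0,\infty)$, and $G(z)-G(0)=O(z^{\alpha+p-1})=o(z^\alpha)$
as $z\downarrow0$. On the other hand, (\ref{V1}) gives
$V_1(z)-V_1(0)\sim C_2z^\alpha$ with $C_2>0$. Hence $R(z)<R(0)$ for small $z>0$.
\end{proof}

2. The behaviour of $R$ at infinity is governed by the positive constant
\[
Q(\alpha,p)=\frac{\Gamma(p)\,\Gamma(1-\alpha)}{\Gamma(p-\alpha)} .
\]
For $\gamma>0$ put $\varphi_\gamma(x)=((1-x)^+)^\gamma-1+\gamma x$. When
$\gamma>1$, two integrations by parts and the beta integral give
\begin{equation}\label{beta}
\int_0^\infty\varphi_\gamma\,d\nu
=\frac{c\,\gamma(\gamma-1)}{\alpha(\alpha-1)}\int_0^1(1-x)^{\gamma-2}x^{1-\alpha}\,dx
=\frac{\kappa\,\Gamma(\gamma+1)}{\Gamma(\gamma+1-\alpha)} .
\end{equation}

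\begin{Proposition}\label{infinity}
Let $p\in(1,\alpha)$, $Q=Q(\alpha,p)$ and $b=cp/(\alpha(\alpha-p))$. As
$z\to\infty$,
\[
G(z)=z^p+(b+o(1))\,z^{p-\alpha},\qquad V_1(z)=z^p+(bQ+o(1))\,z^{p-\alpha}.
\]
In particular $R(z)\to1$. For all large $z$ we have $R(z)<1$ if $Q>1$, and
$R(z)>1$ if $Q<1$.
\end{Proposition}

\begin{proof}
Since $G(z)-z^p=\int_z^\infty px^{p-1}\PP(S_1>x)\,dx$, the first expansion follows
from (\ref{tails}).

The variable $z\vee S_1-X_1$ equals $(z-X_1)^+$ on $\{S_1\le z\}$, and equals
$Y_1\ge(z-X_1)^+$ on $\{S_1>z\}$. By the Cauchy--Schwarz inequality, (\ref{tails})
and (\ref{moments}),
\[
0\le V_1(z)-\EE((z-X_1)^+)^p\le\EE[Y_1^p;\,S_1>z]=O(z^{-\alpha/2})=o(z^{p-\alpha}),
\]
where we used $\alpha/2<1<p$. Next, $\EE X_1=0$ gives
\[
\EE((z-X_1)^+)^p=z^p+z^p\,\EE\varphi_p(X_1/z).
\]
For $x\le0$ we have $0\le\varphi_p''(x)\le2$, so $0\le\varphi_p(x)\le x^2$. Since
$-X_1\le Y_1$, it follows that
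$\EE[\varphi_p(X_1/z);X_1\le0]\le z^{-2}\EE Y_1^2=o(z^{-\alpha})$. For $x>0$ we
have $0\le\varphi_p'(x)\le p\,(x\wedge1)$, and (\ref{tails}) gives
$z^\alpha\PP(X_1>zx)\le Cx^{-\alpha}$. By dominated convergence,
\[
z^\alpha\,\EE[\varphi_p(X_1/z);X_1>0]
=\int_0^\infty\varphi_p'(x)\,z^\alpha\PP(X_1>zx)\,dx
\longrightarrow\int_0^\infty\varphi_p'(x)\,\frac{c}{\alpha x^\alpha}\,dx
=\int_0^\infty\varphi_p\,d\nu .
\]
By (\ref{beta}) and $\kappa=-c\,\Gamma(1-\alpha)/\alpha$, this limit equals $bQ$.
\end{proof}

3. It remains to find where $Q>1$. The function $\ell$ whose sign defines the
breakdown points in \cite{BDP} equals $\alpha b\,(Q-1)$, so the points below are
the same as the ones there.

\begin{Proposition}\label{breakdown}
Let $\psi=\Gamma'/\Gamma$. The equation $\psi(1-\alpha)=\psi(1)$ has a unique root
$\alpha_*$ in $(1,2)$, numerically $1.567\ldots$\,. If $\alpha\le\alpha_*$, then
$Q(\alpha,p)<1$ for all $p\in(1,\alpha)$. If $\alpha>\alpha_*$, then there is
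$p_*(\alpha)\in(1,\alpha)$ such that $Q(\alpha,p)-1$ has the sign of
$p_*(\alpha)-p$ for $p\in(1,\alpha)$. The function $p_*$ is strictly increasing,
with $p_*(\alpha_*+)=1$ and $p_*(2-)=2$.
\end{Proposition}

\begin{proof}
For $1\le p<\alpha<2$ we have $\log Q(\alpha,p)=\int_1^pD(\alpha,x)\,dx$, where
\[
D(\alpha,x)=\psi(x)-\psi(x-\alpha)
=\sum_{n=0}^\infty\Bigl(\frac1{n+x-\alpha}-\frac1{n+x}\Bigr).
\]
Each term is strictly increasing in $\alpha$. Each is also strictly decreasing in
$x$, because $|n+x-\alpha|<n+x$. So $p\mapsto\log Q(\alpha,p)$ is strictly concave
and vanishes at $p=1$. It tends to $-\infty$ as $p\uparrow\alpha$, because
$\Gamma$ has a pole at $0$. Its initial slope $D(\alpha,1)$ increases continuously
from $-\infty$ to $+\infty$ as $\alpha$ runs over $(1,2)$. This gives $\alpha_*$,
$p_*(\alpha)$ and the stated signs.

For fixed $p\in(1,2)$ the function $\alpha\mapsto Q(\alpha,p)$ is strictly
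increasing on $(p,2)$, so $p_*$ is strictly increasing. It tends to $\infty$ as
$\alpha\uparrow2$, so $p_*(2-)=2$. Finally, if $p\in(1,\alpha_*)$ then
$Q(\alpha,p)<1$ for $\alpha=\alpha_*$, and by continuity for $\alpha$ near
$\alpha_*$. Hence $p_*(\alpha_*+)=1$.
\end{proof}

\section{Predicting the ultimate supremum}

Parts I and II below are Theorem 11 of \cite{BDP}, and part III is Proposition 12
of that paper. The functions $V_1$ and $G$ are explicit by (\ref{V1}) and
(\ref{Gprime}), since $F$ is the derivative of (\ref{V1}) at $p=1$.

\begin{Theorem}\label{main}
\textup{I.} Let $\alpha\in(\alpha_*,2)$ and $p\in(1,p_*(\alpha))$. There is a
smallest $\beta\in(0,1)$, denoted $\beta_*$, for which the equation
\begin{equation}\label{root}
\beta V_1(z)=G(z)
\end{equation}
has a root $z\in(0,\infty)$. For $\beta=\beta_*$ there is a smallest such root
$z_*$, and the smooth fit condition $\beta_*V_1'(z_*)=G'(z_*)$ holds. For every
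$z\in[0,z_*]$ the stopping time $\tau_z=\inf\{t\ge0:Z^z_t=z_*\}$ is a.s.\ less
than $1$ and is optimal in \textup{(\ref{Vz})}, and $V(z)=\beta_*V_1(z)$.

\textup{II.} For the same parameters, the stopping time \textup{(\ref{taustar})}
is optimal in \textup{(\ref{problem})}, and
\[
V=T^{p/\alpha}\beta_*V_1(0)
=T^{p/\alpha}\beta_*\,\alpha\,(c\,\Gamma(-\alpha))^{p/\alpha}
\frac{\Gamma(p)}{\Gamma(p/\alpha)} .
\]

\textup{III.} If $\alpha\in(1,\alpha_*)$, or if $\alpha\in(\alpha_*,2)$ and
$p\in(p_*(\alpha),\alpha)$, then there is $z_1$ such that $V_1<G$ on
$[z_1,\infty)$. It is then not optimal to stop at a time $t<T$ at which
$S_t-X_t\ge z_1(T-t)^{1/\alpha}$.
\end{Theorem}

\begin{proof}
I. Here $Q>1$ by Proposition~\ref{breakdown}. By Proposition~\ref{infinity} the
positive continuous function $R$ takes values below its limit $1$ at infinity. So
it attains a minimum $\beta_*\in(0,1)$ on $[0,\infty)$. Let $z_*$ be the smallest
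minimum point. Proposition~\ref{series} gives $z_*>0$, and hence $R'(z_*)=0$,
which is the smooth fit condition. Since (\ref{root}) reads $R(z)=\beta$, the
numbers $\beta_*$ and $z_*$ are as described.

As $R\ge\beta_*$ on $[0,\infty]$, the identity (\ref{key}) gives
\[
\EE(z\vee S_1-X_\tau)^p\ge\beta_*V_1(z)
\]
for every stopping time $\tau\le1$, with equality if $Z^z_\tau=z_*$ a.s. The
process $Z^z$ starts from $z\le z_*$. It has no upward jumps, because
$\Delta(z\vee S_t)\le\Delta X_t$. It tends to $\infty$ as $t\uparrow1$, because
a.s.\ $X$ is continuous at time $1$ and $Y_1>0$. So $Z^z$ first enters
$[z_*,\infty)$ before time $1$, and it does so at the point $z_*$. This entry time
is $\tau_z$, and it gives equality.

II. For $T=1$ we have $\tau_*=\tau_0$ and $V=V(0)$. The general case follows by
scaling, and the constant is given in (\ref{V1}).

III. Here $Q<1$, so $R>1$ on some interval $[z_1,\infty)$ by
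Proposition~\ref{infinity}. Take $T=1$ and suppose that the event
$\{\tau<1,\,Z^0_\tau\ge z_1\}$ has positive probability. By (\ref{key}), replacing
$\tau$ with $1$ on this event strictly lowers the error.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\theHequation}{}

Here we prove the two complements announced in the Introduction. Nothing above
depends on them. We use the operator and the function $H$ of \cite{BDP}, Sections
4 and 5, but only as analytic objects. The new ingredients are the following
monotonicity property of $F$ and a formula for $H'$. Note that $F(0)=0$ and $F>0$
on $(0,\infty)$, by the proof of Proposition~\ref{series}.

\begin{Proposition}\label{mono}
For each $u\in(0,1)$ the function $z\mapsto F(uz)/F(z)$ is nondecreasing on
$(0,\infty)$.
\end{Proposition}

\begin{proof}
Put $T=z^{-\alpha}$ and
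$\theta=\inf\{t\in[0,T]:u-X_t\ge(1-t/T)^{1/\alpha}\}\wedge T$. On $\{\theta=T\}$ we
have $S_T>X_T\ge u$ a.s. On $\{\theta<T\}$ we have
$u-X_\theta=z(T-\theta)^{1/\alpha}$, since $u-X$ starts below the curve and has no
upward jumps. The strong Markov property at $\theta$ and scaling give
\[
F(uz)=\PP(S_T\le u)=\PP(S_\theta\le u)\,F(z).
\]
When $z$ increases, $T$ and the curve decrease. Hence $\theta$ does not increase,
and $\PP(S_\theta\le u)$ does not decrease.
\end{proof}

For $f$ continuous on $[0,\infty)$ and smooth on $(0,\infty)$, and for $z>0$, set
\[
Lf(z)=\int_0^\infty\bigl[f((z-x)^+)-f(z)+xf'(z)\bigr]\,\nu(dx),\qquad
\cA f=zf'-pf+\alpha Lf .
\]
If moreover $f\in C^1[0,\infty)$ and $f'(0)=0$, differentiation under the integral
gives $(Lf)'=L(f')$. We have $L1=0$ and
$Lz^\gamma=z^{\gamma-\alpha}\int\varphi_\gamma\,d\nu$. Applying (\ref{beta})
termwise to (\ref{V1}), which the bound $|\varphi_\gamma(x)|\le\gamma^2x^2$ for
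$\gamma\ge2$ and $x\ge0$ permits, we find that $\cA V_1=0$. Differentiating this
identity for $p=1$, and differentiating $Lz^p$ for $p>1$, we obtain
\begin{equation}\label{LF}
zF'+\alpha LF=0,\qquad
\int_0^\infty\varphi_{p-1}\,d\nu=\frac{\kappa\,\Gamma(p)}{\Gamma(p-\alpha)}
=-\frac c\alpha\,Q .
\end{equation}

\begin{Proposition}\label{Hsign}
Let $p\in(1,\alpha)$ and $H=\cA G$. If $Q\le1$, then $H<0$ on $(0,\infty)$. If
$H(z_0)\ge0$ for some $z_0>0$, then $z^\alpha H(z)$ is nondecreasing on
$[z_0,\infty)$.
\end{Proposition}

\begin{proof}
Put $r=p-1$, so that $G'=pz^rF$. By (\ref{LF}),
\begin{align*}
H'(z)&=pz^pF'+\alpha pL(z^rF)=\alpha p\,\bigl[L(z^rF)-z^rLF\bigr]\\
&=\alpha p\int_0^\infty\Bigl[\bigl(((z-x)^+)^r-z^r\bigr)F((z-x)^+)
+rxz^{r-1}F(z)\Bigr]\,\nu(dx).
\end{align*}
Replace $x$ by $zx$, and use (\ref{LF}) and $\nu[1,\infty)=c/\alpha$. This gives
$H'(z)=\alpha p\,z^{r-\alpha}F(z)k(z)$, where
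\[
k(z)=\frac c\alpha\,(1-Q)
+\int_0^1\bigl(1-(1-x)^r\bigr)\Bigl(1-\frac{F((1-x)z)}{F(z)}\Bigr)\,\nu(dx).
\]
The last integral is positive, and it is nonincreasing in $z$ by
Proposition~\ref{mono}.

Next we check that $H(\infty)=0$. We have $zG'-pG=-p\,\EE[S_1^p;S_1>z]\to0$. An
integration by parts gives
\[
LG(z)=\frac{cp}\alpha\,z^{p-\alpha}F(z)\int_0^\infty
\Bigl(1-((1-x)^+)^r\,\frac{F((1-x)^+z)}{F(z)}\Bigr)\frac{dx}{x^\alpha}.
\]
This integral too is finite, positive and nonincreasing in $z$, so $LG(z)\to0$.
Therefore $H(z)=-\int_z^\infty H'$, that is,
\begin{equation}\label{Hint}
z^\alpha H(z)=-\alpha p\,z^p\int_1^\infty y^{r-\alpha}F(zy)\,k(zy)\,dy .
\end{equation}
If $Q\le1$ then $k>0$, and so $H<0$. In general, let
$\zeta=\inf\{z>0:k(z)\le0\}\in[0,\infty]$. On $(0,\zeta)$ the function $H$
increases. On $(\zeta,\infty)$ the function $-Fk$ is nonnegative and
nondecreasing, and by (\ref{Hint}) so is $z^\alpha H(z)$. These two facts give the
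second claim.
\end{proof}

\begin{Theorem}\label{complement}
\textup{I.} If $\alpha\in(\alpha_*,2)$ and $p\in(1,p_*(\alpha))$, then $z_*$ is
the only root of $\beta_*V_1(z)=G(z)$.

\textup{II.} For all other $\alpha\in(1,2)$ and $p\in(1,\alpha)$, we have $V_1<G$
on $[0,\infty)$, and $\tau=T$ is the a.s.\ unique optimal stopping time in
\textup{(\ref{problem})}.
\end{Theorem}

\begin{proof}
Let $z>0$ satisfy $R'(z)=0$. The function $f=G-R(z)V_1$ satisfies $f(z)=f'(z)=0$
and $\cA f=H$. Hence $H(z)=\alpha\int_0^\infty f((z-x)^+)\,\nu(dx)$, that is,
\begin{equation}\label{crit}
z^\alpha H(z)=c\,(R(0)-R(z))V_1(0)
+\alpha c\int_0^z(R(y)-R(z))V_1(y)\,\frac{z^\alpha}{(z-y)^{1+\alpha}}\,dy .
\end{equation}
In particular, $H\ge0$ at every positive minimum point of $R$.

I. Suppose that $R$ has another minimum point $w>z_*$. Choose $x\in(z_*,w]$ at
which $R$ is largest over $[z_*,w]$. Then $R'(x)=0$. Compare (\ref{crit}) at $x$
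and at $z_*$. For $y\in[z_*,x]$ we have $R(y)-R(x)\le0$. For $y<z_*$ we have
$R(y)-R(x)\le R(y)-R(z_*)$, where the right-hand side is positive, and
$z^\alpha(z-y)^{-1-\alpha}$ is strictly decreasing in $z>y$. Thus
$x^\alpha H(x)<z_*^\alpha H(z_*)$. Since $H(z_*)\ge0$, this contradicts
Proposition~\ref{Hsign}.

II. Here $Q\le1$, so $H<0$. If $R\le1$ at some point, then $R$ attains its minimum
on $[0,\infty)$, because $R(z)\to1$. A minimum point is positive by
Proposition~\ref{series}, so $H\ge0$ there, which is a contradiction. Hence $R>1$
on $[0,\infty)$. By (\ref{key}), every $\tau$ with $\PP(\tau<1)>0$ has a strictly
larger error than $\tau=1$, and scaling gives the claim for general $T$.
\end{proof}

\end{document}
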